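\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\DT}{\mathrm{DT}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\eps}{\varepsilon}

\title{The Competitive Ratio of Dynamic Thresholds in Shared-Memory Switches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The output ports of a network switch compete for one packet buffer. The most widely deployed rule for sharing it is Dynamic Thresholds, which admits a packet if its queue is shorter than $\alpha$ times the unused memory. Because the rule always holds memory in reserve, it is meant to stop a few congested ports from starving the rest. How well it does so in the worst case has been open since 2001: with $N$ ports, its competitive ratio for throughput was only known to lie between $\Omega(\sqrt{N/\log N})$ and $O(N)$.

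We close this gap, and show that neither bound is tight. For every fixed $\alpha>0$ and every buffer of size at least $N$, the competitive ratio is
\[
N\exp\Big(-(1+o(1))\sqrt{(2/e)\ln N}\Big).
\]
Thus Dynamic Thresholds is asymptotically better than admitting every packet that fits, but only by a subpolynomial factor. We also treat smaller buffers and parameters that depend on $N$. The best choice of $\alpha$ has ratio $\sqrt N\exp\big(-(1+o(1))\sqrt{(\ln N)/(4e)}\big)$, so no tuning brings the rule close to the logarithmic ratio that other admission policies achieve.
\end{abstract}

\section{Introduction}

A datacenter switch stores waiting packets in a small memory that is shared by all of its output ports. Sharing lets a port absorb a burst much larger than its proportional part of the memory. It also lets a few ports fill the memory with packets that drain slowly, while packets for idle ports are lost. Most switches cannot evict a packet once it is stored, so this tension has to be resolved at admission. The standard admission rule is \emph{Dynamic Thresholds} (DT), due to Choudhury and Hahne~\cite{CH98}; see \cite{ABM22,APS24} for its role in current hardware. DT accepts a packet if the length of its queue is less than $\alpha$ times the free space, where $\alpha$ is a parameter.

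The appeal of DT comes from its behavior under steady traffic. If $n$ ports are overloaded, their queues settle at equal lengths and a $1/(1+\alpha n)$ fraction of the memory stays free. The reserve is small only when many ports are busy, and in that case throughput is high anyway. Traffic that changes over time can break this link between a full buffer and a busy switch. Hahne, Kesselman, and Mansour~\cite{HKM01} quantified the effect through the \emph{competitive ratio}, the worst-case ratio between the offline optimal throughput and that of the policy. For a switch with $N$ ports they proved a lower bound of $\Omega(\sqrt{N/\log N})$ and an upper bound of $O(N)$. More than two decades later, these were still the bounds on record~\cite[Section~2.2]{APS24}. The upper bound is also achieved by accepting every packet that fits, so it was not known whether the thresholds give any worst-case protection at all.

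\medskip
\noindent\textbf{Our Contribution.}
We determine the competitive ratio of DT. Let $B$ be the size of the buffer, let $M=\min\{N,B\}$, and write
\[
L(z)=\sqrt{(2/e)\ln z}.
\]
\begin{itemize}
\item In Section~\ref{sec:full} we study a simpler question that does not involve the offline optimum: how many packets must DT transmit, per time step in which at most a $1/x$ fraction of its buffer is free? Under steady traffic the answer is linear in $x$, and a single snapshot of the queues only forces it to be logarithmic. We show that for fixed $\alpha$ it is $e^{(1+o(1))L(x)}$ (Theorems~\ref{thm:full:construct} and~\ref{thm:full:bound}). The reason is that long queues keep releasing memory as they drain. New queues must absorb that memory, and these in turn release memory on a shorter time scale.

\item Section~\ref{sec:ratio} contains our main result. For fixed $\alpha$, the competitive ratio of DT is $Me^{-(1+o(1))L(M)}$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}, and Corollary~\ref{cor:main}). For $B\ge N$ this raises the lower bound from $N^{1/2-o(1)}$ to $N^{1-o(1)}$ and gives the first $o(N)$ upper bound. The two bounds agree on the constant in the exponent; we do not determine the $o(1)$ term.

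\item Section~\ref{sec:gen} gives two generalizations. If $\alpha$ is tuned to the size of the switch, the best possible ratio is $\sqrt M\,e^{-(1/2+o(1))L(\sqrt M)}$ (Theorem~\ref{thm:tuning}). For fixed $\alpha$, the worst case over buffer sizes keeps the same form if at most $N$ packets may arrive in a step (Corollary~\ref{cor:fanin}).
\end{itemize}

\subsection{Related Work}

The closest work is that of Hahne, Kesselman, and Mansour~\cite{HKM01}, who introduced competitive analysis for shared-memory switches. The plan of occupying the buffer with a few long queues and then sending short bursts to many ports goes back to their lower bounds. The obstacle to a stronger bound for DT is that the long queues drain and the reserve grows back. Our construction keeps renewing the occupation, on many nested time scales. Addanki et al.~\cite{ADKPS25} describe the worst case of DT informally as linear in $N$. Theorem~\ref{thm:upper} shows that this is accurate only up to a subpolynomial factor.

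Other policies that never evict packets have much better guarantees. Kesselman and Mansour~\cite{KM04} show that their Harmonic policy is $(\ln N+2)$-competitive and that every deterministic policy of this kind has ratio $\Omega(\log N/\log\log N)$. A shorter analysis and a cheaper implementation of Harmonic appear in~\cite{ADKPS25}. If eviction is allowed, Longest Queue Drop has a constant ratio~\cite{AKM08,AEMV24,DN26}. Goldwasser~\cite{Gol10} surveys these models.

Systems work has documented the slow reaction of DT to changing traffic and has proposed alternatives, including ABM~\cite{ABM22} and the prediction-based Credence~\cite{APS24}. Our results are asymptotic and concern worst-case throughput; they make no claim about typical workloads.

Our proofs are self-contained. The constant $2/e$ comes from a large deviation estimate for sums of exponential random variables, which we use in the way that is standard for branching random walks below a barrier.

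\section{Preliminaries}\label{sec:prelims}

A switch has $N$ output ports, each with a first-in-first-out queue, and a buffer that holds $B$ packets in total. Time is divided into \emph{steps}. In the \emph{arrival phase} of a step, any finite number of packets arrive one at a time. Each is addressed to a port and must be accepted or rejected at once. In the \emph{transmission phase} that follows, every nonempty queue transmits one packet. At most $M=\min\{N,B\}$ packets are therefore transmitted in a step.

The \emph{free space} is $B$ minus the number of stored packets. DT with parameter $\alpha>0$ accepts a packet if and only if
\[
q<\alpha F,
\]
where $q$ is the current length of the packet's queue and $F$ is the current free space.

For a finite arrival sequence $\sigma$, let $\DT(\sigma)$ be the number of packets that DT accepts, all of which it eventually transmits. Let $\OPT(\sigma)$ be the maximum of this number over offline policies. Eviction does not help an offline policy, which can reject the packet on arrival instead. The competitive ratio is
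\[
\CR_\alpha(N,B)=\sup_\sigma \frac{\OPT(\sigma)}{\DT(\sigma)}.
\]
Allowing an additive constant would not change it, since a sequence can be repeated after the buffers empty.

We write $[s,t)$ for the steps $s,\dots,t-1$. A set of steps is \emph{$T$-separated} if any two of its elements differ by at least $T$. To \emph{cover} a finite set $X$ of steps \emph{at scale $T$}, we repeatedly take the first uncovered $s\in X$ and add the interval $[s,s+T)$. The resulting intervals are disjoint and start at elements of $X$.

\section{Keeping the Buffer Nearly Full}\label{sec:full}

DT loses many packets only when its free space is small. Before comparing it with the optimum, we find out how much throughput an adversary has to concede in order to keep the free space small.

\medskip
\noindent\textbf{Notation.}
Let $q_i(t)$ be the length of queue $i$ under DT and let $F_t$ be the free space, both measured at the end of the arrival phase of step $t$. The packets stored at that moment are \emph{present at $t$}. For positive integers $\tau$, define
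\[
n_t(\tau)=|\{i:q_i(t)\ge \tau\}|,
\qquad
W_t(\tau)=\sum_i\min\{q_i(t),\tau\}=\sum_{r=1}^{\tau}n_t(r).
\]
The following facts are immediate from the definitions.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:pos} A packet accepted when the free space is $F$ enters its queue at position at most $\alpha F+1$. If $\alpha B\ge1$, no queue is ever longer than $2\alpha B$.
\item\label{f:work} Exactly $W_t(\tau)$ of the packets present at $t$ are transmitted during $[t,t+\tau)$. Moreover, $W_t(\tau)/\tau$ is nonincreasing in $\tau$.
\item\label{f:free} During the arrival phases of steps $t+1,\dots,t+\tau$, the free space is at most $F_t+W_t(\tau)$.
\end{enumerate}

\subsection{Bounds on the Cost of a Nearly Full Buffer}

\paragraph{Filling the buffer cheaply}
The first theorem says that a subpolynomial number of transmissions per step is enough to keep all but a polynomially small fraction of the buffer occupied.

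\begin{theorem}\label{thm:full:construct}
For every $\eps>0$ there is an $x_0$ with the following property. Let $c=1+1/\alpha$, let $\ell$ be a positive integer with $x=B/(c\ell)\ge x_0$, and put $y=c\,e^{(1+\eps)L(x)}$. If $N\ge y$, then there are an arrival sequence $\sigma$ and a nonempty family of disjoint intervals of $\ell$ steps, called \emph{rounds}, of total length $U$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\sigma$ uses at most $y$ ports, DT accepts all of its packets, and $\DT(\sigma)\le yU$;
\item in each round, packets arrive only in its first step $t$, and $F_t\le y\ell$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:full}. The next example conveys the idea, without the constant in the exponent.

\begin{example}\label{ex:half}
Let $\alpha=1$. Suppose that an interval of $T$ steps begins with free space $F$ and with $n$ nonempty queues, all of which outlast it. Split its first half into subintervals. At the start of each subinterval, let $r>T/2$ be the number of steps left in the whole interval. As long as the free space is at least $2r$, send $r$ packets to an empty port. DT accepts them all, and they are gone when the interval ends.

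The new queues fit into $F+nT/2$ units of memory, so there are at most $2F/T+n$ of them. Each subinterval thus begins with free space below $2T$ and with at most $2n+2F/T$ queues, and we can repeat the procedure inside it. Since the number of queues may double at each depth anyway, we can afford to shorten the intervals by a factor of $2^j$ at depth $j$. After $k$ levels we have used $O(k2^k)$ queues and kept a $2^{-k}$ fraction of the time, while the free space has shrunk by a factor of $2^{\Theta(k^2)}$. \qed
\end{example}

\paragraph{Limits on filling the buffer}
We now show that the construction is optimal.

\begin{theorem}\label{thm:full:bound}
For every $\eps>0$ there is an $x_0$ with the following property. Let $\ell$ be a positive integer with $x=\alpha B/\ell\ge x_0$. For every arrival sequence $\sigma$ and every $\ell$-separated set $S$ of steps $t$ with $F_t\le B/(16x)$,
\[
|S|\,\ell\le \alpha\, e^{-(1-\eps)L(x)}\,\DT(\sigma).
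\]
\end{theorem}

The key lemma explains why the number of queues had to grow in Example~\ref{ex:half}. Suppose that $n$ queues drain throughout an interval. Then, up to error terms, the buffer can be nearly full with only $gn$ queues draining for at most a $1-1/g$ fraction of the interval.

To see this, consider the packets accepted during such periods. They pile up at rate $n$, because they replace what the old queues release. Between these periods they leave at rate at most $(g-1)n$. They cannot accumulate indefinitely, because a nearly full buffer has a low threshold.

\begin{lemma}\label{lem:porous}
Let $T$ and $T'\le\tau$ be positive integers, and let $n>0$ and $g\ge1$. Suppose that $n_{t_0}(T)\ge n$. Let $s_1<\dots<s_m$ be $T'$-separated steps in $[t_0,t_0+T)$ such that $F_{s_i}\le nT'$ and $W_{s_i}(\tau)\le gn\tau$ for all $i$. Then
\[
mT'\le\Big(1-\frac1g\Big)T+\frac{2TT'}{\tau}+(3+2\alpha gn)\tau.
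\]
\end{lemma}

\begin{proof}
Assume $m\ge1$. The $i$-th \emph{gap} consists of the steps $s_i+1,\dots,s_{i+1}$ and has length $d_i=s_{i+1}-s_i$. It is \emph{short} if $d_i\le\tau$ and \emph{long} otherwise. Let $\Sigma$ be the total length of the short gaps. The long gaps split $s_1,\dots,s_m$ into $r\le T/\tau+1$ \emph{runs}.

Mark every packet that is accepted during a short gap, and let $Z_i$ be the number of marked packets present at $s_i$, so that $Z_1=0$. The packets present at $t_0$ are unmarked, and at least $n$ of them are transmitted in every step of $[t_0,t_0+T)$. We track $Z_i$ through runs and long gaps.
\begin{itemize}
\item Consider a run $s_a,\dots,s_b$. No unmarked packet is accepted after $s_a$ and up to $s_b$, so the number of unmarked packets drops by at least $n(s_b-s_a)$. The total number of packets drops by at most $F_{s_b}\le nT'$. Hence $Z_b-Z_a\ge n(s_b-s_a)-nT'$.
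\item Consider a long gap. By \ref{f:work}, at most $W_{s_i}(d_i)\le gnd_i$ of the packets present at $s_i$ are transmitted during $[s_i,s_{i+1})$. At least $nd_i$ of those are unmarked. Hence $Z_{i+1}-Z_i\ge-(g-1)nd_i$.
\end{itemize}
The long gaps have total length at most $T-\Sigma$. Adding up the changes gives
\begin{equation}\label{eq:Zlow}
Z_m\ge n\Sigma-rnT'-(g-1)n(T-\Sigma)=gn\Sigma-rnT'-(g-1)nT.
\end{equation}

By \ref{f:free}, the free space during a short gap is at most $nT'+gn\tau\le2gn\tau$. By \ref{f:pos}, every marked packet therefore has position at most $H=\lfloor(1+2\alpha gn)\tau\rfloor$. Since $H\ge\tau$, fact \ref{f:work} gives $Z_m\le W_{s_m}(H)\le gnH$. Together with \eqref{eq:Zlow}, this yields
\[
\Sigma\le(1-1/g)T+rT'+(1+2\alpha gn)\tau.
\]
There are $m-r$ short gaps, each of length at least $T'$, so $mT'\le\Sigma+rT'$. The lemma follows because $2rT'\le2TT'/\tau+2\tau$.
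\end{proof}

Informally, Lemma~\ref{lem:porous} says that on passing to a shorter time scale, the logarithm of the number of queues grows at least as fast as an exponential random variable with mean $1$. The next lemma iterates this over $k$ scales. We compare the number of queues with a barrier that grows by a factor of $e^{1/e}$ per scale, and charge each step to the last scale at which it reaches the barrier.

Fix $\delta\in(0,1)$ and define the constants
\[
\Lambda=\frac e\delta,\qquad
K=\Big\lceil\frac{2\Lambda+1}{\delta}\Big\rceil,\qquad
D=\frac{(2\Lambda+5)K}{\delta},\qquad
p=e-1,\qquad
\lambda=\frac1e+4\delta.
\]
Note that $D\ge6$. Given positive integers $k$ and $\ell$, define the scales and the barrier by
\[
T_k=\ell,\qquad T_{j-1}=\lceil De^{j/e}\rceil\,T_j\quad(1\le j\le k),\qquad
\beta_j=\frac{e^{j/e}}{16\alpha}\quad(0\le j\le k).
\]

\begin{lemma}\label{lem:scales}
Suppose that $T_0\le\alpha B$. If $S$ is an $\ell$-separated set of steps $t$ with $F_t\le\beta_0\ell$, then
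\[
|S|\,\ell\le e\,(k+2)(1+4e\delta)^k\,\frac{\DT(\sigma)}{\beta_k}.
\]
\end{lemma}

\begin{proof}
Write $G=\DT(\sigma)$ and $\nu_j(t)=n_t(2T_j)$. Note that $\nu_j(t)$ is nondecreasing in $j$.

\medskip\noindent\emph{Classifying the steps.}
Let $S^*$ be the set of $t\in S$ with $W_t(\ell)>\beta_k\ell$. The intervals $[t,t+\ell)$ for $t\in S$ are disjoint, so \ref{f:work} gives
\begin{equation}\label{eq:star}
|S^*|\,\ell\le G/\beta_k.
\end{equation}
For $t\in S\setminus S^*$ and $0\le j\le k$, we claim that
\begin{equation}\label{eq:tail}
\nu_i(t)\le\beta_i\ \text{ for all } j<i\le k
\quad\Longrightarrow\quad
W_t(2T_j)\le6\beta_jT_j.
\end{equation}
Indeed, $W_t(2T_k)\le2\beta_kT_k$ by \ref{f:work}, and for $j<i\le k$,
\[
W_t(2T_{i-1})-W_t(2T_i)\le2T_{i-1}\nu_i(t)\le2e^{1/e}\beta_{i-1}T_{i-1}\le3\beta_{i-1}T_{i-1}.
\]
So $W_t(2T_j)\le3\sum_{i=j}^k\beta_iT_i$, and each term of this sum is at most half of the previous one.

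Every $t\in S\setminus S^*$ has $\nu_j(t)\ge\beta_j$ for some $j$. Otherwise, by \ref{f:pos} and \eqref{eq:tail}, the number of packets present at $t$ would be at most
\[
W_t(2T_0)+2\alpha B\,\nu_0(t)\le6\beta_0T_0+2\alpha B\beta_0\le B/2,
\]
whereas $F_t\le\beta_0T_0\le B/16$. Let $S_a$ be the set of $t\in S\setminus S^*$ for which $a$ is the largest index with $\nu_a(t)\ge\beta_a$. The sets $S^*,S_0,\dots,S_k$ partition $S$.

\medskip\noindent\emph{Counting one class inside an interval.}
Fix $a$. We prove the following by downward induction on $j\in\{a,\dots,k\}$: for every step $t_0$ and every real $n\in[\beta_0,\beta_j]$ with $\nu_j(t_0)\ge n$,
\begin{equation}\label{eq:induct}
\big|S_a\cap[t_0,t_0+T_j)\big|\le e\,\frac{T_j}{\ell}\Big(\frac{\beta_k}{n}\Big)^{p}\lambda^{k-j}.
\end{equation}
The left side is at most $T_j/\ell$. Since $e\lambda\ge1$ and $n\le\beta_k$, this settles the cases $j\ge k-1$.

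Let $j\le k-2$, let $X=S_a\cap[t_0,t_0+T_j)$, and let $Q$ denote the right side of \eqref{eq:induct}. A queue of length at least $2T_j$ at $t_0$ has length at least $T_j\ge2T_{j+1}$ at every $t\in X$. Using also the definition of $S_a$, we get
\[
n\le\nu_{j+1}(t)<\beta_{j+1}\quad\text{and}\quad\nu_{j+2}(t)<\beta_{j+2}\qquad\text{for all }t\in X.
\]
Call $t\in X$ \emph{steep} if $\nu_{j+2}(t)\ge\Lambda n$. We count the two kinds of steps separately.

Cover the steep steps at scale $T_{j+2}$. This takes at most $T_j/T_{j+2}$ intervals, and the induction hypothesis applies to each of them with $j+2$ and $\Lambda n$ in place of $j$ and $n$. So the number of steep steps is at most
\begin{equation}\label{eq:steep}
\Lambda^{-p}\lambda^{-2}Q\le\delta\,Q/\lambda,
\end{equation}
where we used $\Lambda^{-p}\le\delta/e$ and $1/\lambda\le e$.

Now let $t\in X$ be not steep, and put $\tau=KT_{j+1}$. By \eqref{eq:tail},
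\[
W_t(2T_{j+2})\le6\beta_{j+2}T_{j+2}\le6\beta_0T_{j+1}/D\le nT_{j+1}.
\]
It follows from this and the choice of $K$ that
\begin{equation}\label{eq:flat}
W_t(\tau)\le W_t(2T_{j+2})+2T_{j+1}\nu_{j+2}(t)+\tau\,\nu_{j+1}(t)\le\big(\nu_{j+1}(t)+\delta n\big)\tau.
\end{equation}
Cover the steps of $X$ that are not steep at scale $T_{j+1}$. Let $s_1,\dots,s_m$ be the starting points of the intervals, and let $u_i=\nu_{j+1}(s_i)/n\in[1,\Lambda)$.

For $u\in[1,\Lambda]$, apply Lemma~\ref{lem:porous} to the steps $s_i$ with $u_i\le u$, taking $T=T_j$, $T'=T_{j+1}$, and $g=u+\delta$. Its hypotheses hold by \eqref{eq:flat} and because $F_{s_i}\le\beta_0\ell\le nT_{j+1}$. Its first error term is $2T_j/K\le\delta T_j$. Since $\alpha n\le e^{j/e}$, its second error term is at most $(2\Lambda+5)e^{j/e}KT_{j+1}\le\delta T_j$. As $1-1/(u+\delta)\le1-1/u+\delta$, we obtain
\[
|\{i:u_i\le u\}|\le\Big(1-\frac1u+3\delta\Big)\frac{T_j}{T_{j+1}}.
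\]
This also holds for $u>\Lambda$, where the left side is constant. Therefore
\[
\sum_{i=1}^m u_i^{-p}
=\int_1^\infty p\,u^{-p-1}\,|\{i:u_i\le u\}|\,du
\le\Big(\frac1{p+1}+3\delta\Big)\frac{T_j}{T_{j+1}}
=\Big(\frac1e+3\delta\Big)\frac{T_j}{T_{j+1}}.
\]
Apply the induction hypothesis to each interval $[s_i,s_i+T_{j+1})$ with $j+1$ and $u_in$. The number of steps that are not steep is then at most $(1/e+3\delta)Q/\lambda$. Adding \eqref{eq:steep} gives $|X|\le Q$, which proves \eqref{eq:induct}.

\medskip\noindent\emph{Charging to the throughput.}
Cover $S_a$ at scale $T_a$. Each interval starts at a step $t_0$ with $\nu_a(t_0)\ge\beta_a$, so DT transmits at least $\beta_aT_a$ packets in it. Hence there are at most $G/(\beta_aT_a)$ intervals. Using \eqref{eq:induct} with $j=a$ and $n=\beta_a$,
\[
|S_a|\,\ell\le\frac{eG}{\beta_a}\Big(\frac{\beta_k}{\beta_a}\Big)^{e-1}\lambda^{k-a}
=\frac{eG}{\beta_k}\,(e\lambda)^{k-a}
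\le\frac{eG}{\beta_k}(1+4e\delta)^k,
\]
where the equality holds because $(\beta_k/\beta_a)^e=e^{k-a}$. Summing over $a$ and adding \eqref{eq:star} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full:bound}]
Choose $\delta\in(0,1)$ with $4e^2\delta\le\eps/2$, and let $k$ be the largest integer for which $T_0\le\alpha B$, that is, $T_0/\ell\le x$. Since $\ln(T_0/\ell)=k^2/(2e)+O_\delta(k)$, we have $k/e=L(x)-O_\delta(1)$. Also $\beta_0\ell=B/(16x)$. Lemma~\ref{lem:scales} now gives
\[
|S|\,\ell\le16e\,(k+2)\,\alpha\,e^{-(1-\eps/2)k/e}\,\DT(\sigma),
\]
which is at most the claimed bound when $x$ is large.
\end{proof}

\section{The Competitive Ratio}\label{sec:ratio}

We now translate the results of Section~\ref{sec:full} into bounds on $\CR_\alpha(N,B)$. In both theorems the constant $z_0$ depends only on $\eps$, so $\alpha$ is allowed to vary with $N$ and $B$.

\paragraph{Lower bound on the competitive ratio}
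In each round of Theorem~\ref{thm:full:construct} we send a burst that the optimum can store and DT cannot.

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is a $z_0$ such that, whenever $z=\alpha M/(1+\alpha)\ge z_0$,
\[
\CR_\alpha(N,B)\ge z\,e^{-(1+\eps)L(z)}.
\]
\end{theorem}

\begin{proof}
Let $c=1+1/\alpha$, so that $z=M/c$. Apply Theorem~\ref{thm:full:construct} with $\eps/2$ and $\ell=\lceil B/M\rceil\le2B/M$. Then $z/2\le x\le z$, and for large $z$,
\[
y\le c\,e^{(1+\eps/2)L(z)}\le cz/2=M/2.
\]
So there are $m=\lfloor M/2\rfloor$ ports that $\sigma$ does not use. In the first step of every round, after the packets of $\sigma$, send $\ell$ packets to each of these ports.

Whatever DT accepts from a burst is transmitted by the end of the round, and no packet of $\sigma$ arrives in the meantime. Thus DT treats $\sigma$ as before. It accepts at most $y\ell$ packets from each of the $U/\ell$ bursts, so its throughput is at most $2yU$.

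An offline policy can reject $\sigma$ and accept every burst, because $m\ell\le B$. Its throughput is $mU$. The ratio is at least $m/(2y)\ge\frac z6e^{-(1+\eps/2)L(z)}$, which suffices for large $z$.
\end{proof}

\paragraph{Upper bound on the competitive ratio}
We sort the packets that DT loses by the free space at the moment of rejection. If much space is free, the rejecting queue is long. If a moderate amount is free, many queues are draining. In both cases DT is about to transmit enough packets to pay for the loss. Theorem~\ref{thm:full:bound} shows that the remaining case is rare.

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1)$ there is a $z_0$ such that, whenever $z=\alpha M\ge z_0$,
\[
\CR_\alpha(N,B)\le\frac4\alpha+z\,e^{-(1-\eps)L(z)}.
\]
\end{theorem}

\begin{proof}
Fix $\sigma$ and an optimal offline policy, and write $G=\DT(\sigma)$. Call a packet \emph{lost} if the offline policy accepts it and DT rejects it. Then $\OPT(\sigma)$ is at most $G$ plus the number of lost packets. Let
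\[
\ell=\big\lceil e^{L(z)}B/M\big\rceil,\qquad x=\alpha B/\ell,
\qquad\text{so that}\qquad \tfrac12ze^{-L(z)}\le x\le ze^{-L(z)}.
\]
We take $z$ large enough that $x\ge1$. In particular $1\le\ell\le\alpha B$.

In any $h$ consecutive steps, the offline policy accepts at most $B+h|A|$ packets for a set $A$ of ports, and at most $B+hM$ packets overall. This is because each accepted packet is either transmitted in these steps or still stored after them. Given a partition of time into blocks of equal length, let $G_I$ be the number of packets that DT transmits in block $I$ and the block after it. Then $\sum_IG_I\le2G$. We distinguish three cases, according to the free space $F$ of DT when the lost packet arrives.

\begin{itemize}
\item \emph{$F\ge B/2$.} Use blocks of length $h=\lceil\alpha B/2\rceil$. Consider a block $I$ with such a loss, and let $A\ne\emptyset$ be the set of ports that have one in $I$. Each port in $A$ has a queue of length at least $h$ at some time in $I$, so $G_I\ge h|A|$. The number of these losses in $I$ is at most $B+h|A|\le(2/\alpha+1)G_I$. In total there are at most $(4/\alpha+2)G$.

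\item \emph{$B/(16x)<F<B/2$.} Use blocks of length $\ell$, and define $I$ and $A$ in the same way. Each port in $A$ has a queue of length at least $\alpha B/(16x)=\ell/16$ at some time in $I$, so $G_I\ge\ell|A|/16$. At a step $t\in I$ with such a loss, more than $B/2$ packets are present. By \ref{f:pos}, $\min\{q_i(t),\ell\}\ge q_i(t)\,\ell/(2\alpha B)$ for every $i$. Hence $G_I\ge W_t(\ell)\ge\ell/(4\alpha)=B/(4x)$. The number of these losses in $I$ is at most $B+\ell|A|\le(4x+16)G_I$. In total there are at most $(8x+32)G$.

\item \emph{$F\le B/(16x)$.} Use blocks of length $\ell$ again. Each block has at most $B+\ell M\le2\ell M$ losses. From every block with a loss of this kind, pick a step $t$ at which one occurs; it satisfies $F_t\le B/(16x)$. Keep the steps from the even blocks or those from the odd blocks, whichever are more numerous. They form an $\ell$-separated set $S$. By Theorem~\ref{thm:full:bound} with $\eps/2$, the number of these losses is at most
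\[
4M|S|\ell\le4z\,e^{-(1-\eps/2)L(x)}G.
\]
\end{itemize}
Altogether,
\[
\frac{\OPT(\sigma)}{G}\le\frac4\alpha+35+8ze^{-L(z)}+4z\,e^{-(1-\eps/2)L(x)}.
\]
Since $L(x)/L(z)\to1$ as $z\to\infty$, the last three terms add up to at most $ze^{-(1-\eps)L(z)}$ for large $z$.
\end{proof}

For fixed $\alpha$, the values of $z$ in the two theorems are constant multiples of $M$, so the bounds match.

\begin{corollary}\label{cor:main}
For every fixed $\alpha>0$, as $M=\min\{N,B\}\to\infty$,
\[
\CR_\alpha(N,B)=M\exp\Big(-(1+o(1))\sqrt{(2/e)\ln M}\Big).
\]
\end{corollary}

\section{Generalizations}\label{sec:gen}

\subsection{Tuning the Parameter}

A smaller $\alpha$ makes the buffer harder to occupy, but it also limits how much of a single burst DT can store. The next theorem finds the best compromise.

\begin{theorem}\label{thm:tuning}
As $M=\min\{N,B\}\to\infty$,
\[
\inf_{\alpha>0}\CR_\alpha(N,B)=\sqrt M\exp\Big(-(1+o(1))\sqrt{(\ln M)/(4e)}\Big).
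\]
\end{theorem}

\begin{proof}
Let $L_0=L(\sqrt M)=\sqrt{(\ln M)/e}$ and $\alpha^*=e^{L_0/2}/\sqrt M$. We have to show that the infimum is $\sqrt M\,e^{-(1/2+o(1))L_0}$. Note that $\alpha^*M=\sqrt M\,e^{L_0/2}$ and $L(\alpha^*M)=(1+o(1))L_0$. Theorem~\ref{thm:upper} with $\alpha=\alpha^*$ therefore gives the upper bound.

For the lower bound, first let $\alpha\le\alpha^*$. Send $B$ packets to one port in a single step. The optimum accepts all of them, and DT accepts at most $\lceil\alpha B\rceil\le\max\{1,2\alpha B\}$. For large $M$, the ratio is at least $\min\{B,1/(2\alpha^*)\}=\frac12\sqrt M\,e^{-L_0/2}$.

Now let $\alpha\ge\alpha^*$. For large $M$ we have $\alpha^*\le1$, so $\alpha M/(1+\alpha)\ge\alpha^*M/2$. The bound of Theorem~\ref{thm:lower} is increasing in $z$ for large $z$. Its value at $z=\alpha^*M/2$ gives the claim, since $\eps$ is arbitrary.
\end{proof}

\subsection{Bounded Arrivals}

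Some papers, such as~\cite{APS24}, allow at most $N$ arrivals in a step, one for each input port. This restriction does not help DT in the worst case.

\begin{corollary}\label{cor:fanin}
Fix $\alpha>0$ and allow at most $N$ arrivals per step. The supremum over $B$ of the competitive ratio of DT is $Ne^{-(1+o(1))L(N)}$.
\end{corollary}

\begin{proof}
Restricting the sequences cannot increase the ratio. If $M\le\sqrt N$, the ratio is at most $\max\{1,B\}=M$: in a step with arrivals, DT transmits at least one packet and the optimum accepts at most $B$. If $M>\sqrt N$, Corollary~\ref{cor:main} applies, and $ze^{-(1-\eps)L(z)}$ is increasing for large $z$. This proves the upper bound.

For the lower bound, take $B=\lfloor N/2\rfloor$ in the proof of Theorem~\ref{thm:lower}. At most $B$ packets of $\sigma$ arrive in any step, because DT accepts all of them. A burst adds at most $B$ more.
\end{proof}

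\appendix
\section{Deferred Proof of Section~\ref{sec:full}}\label{app:full}

We prove Theorem~\ref{thm:full:construct}. The construction follows Example~\ref{ex:half}, with one change. Instead of keeping the first half of every interval, we keep the subintervals for which the number of queues grows slowly on average over several consecutive levels.

\begin{proof}[Proof of Theorem~\ref{thm:full:construct}]
Let $h$ be the smallest positive integer for which $k=h^2$ satisfies $k(k-1)/(2e)\ge\ln x$. Then $k/e=(1+o(1))L(x)$ and $h\log h=o(k)$ as $x\to\infty$. Define
\[
R_{-1}=1,\qquad R_j=\lceil e^{j/e}\rceil,\qquad T_k=\ell,\qquad T_j=R_jT_{j+1}\qquad(0\le j<k).
\]
By the choice of $k$, we have $T_0\ge x\ell=B/c$.

\medskip\noindent\textbf{Periods and rounds.}
The first $T_0$ steps form the only \emph{$0$-period}. For $j<k$, each $j$-period has $T_j$ steps and is split into $R_j$ consecutive $(j+1)$-periods, its \emph{children}. The \emph{offset} of a child is the fraction $\theta\in\{0,1/R_j,\dots,1-1/R_j\}$ of the parent that precedes it. A $j$-period is thus identified by offsets $\theta_0,\dots,\theta_{j-1}$.

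Split the indices $0,\dots,k-1$ into $h$ \emph{groups} of $h$ consecutive indices. A $k$-period is a round if, for every group $J$,
\begin{equation}\label{eq:group}
\prod_{i\in J}\frac1{1-\theta_i}\le e^{h/e}.
\end{equation}
A period is \emph{active} if it contains a round. The indices $a,\dots,j-1$ meet at most $(j-a)/h+2$ groups, and every factor in \eqref{eq:group} is at least $1$. So every active $j$-period satisfies
\begin{equation}\label{eq:stretch}
\prod_{i=a}^{j-1}\frac1{1-\theta_i}\le e^{(j-a+2h)/e}\qquad(0\le a<j).
\end{equation}

We next bound from below the fraction of choices of $(\theta_i)_{i\in J}$ that satisfy \eqref{eq:group}. A uniformly random offset can be written as $\theta_i=\lfloor R_iV_i\rfloor/R_i\le V_i$, with $V_i$ uniform on $[0,1)$. The variables $-\ln(1-V_i)$ are independent and exponential with mean $1$. Their sum over $J$ is at most $h/e$ with the probability that a Poisson variable of mean $h/e$ is at least $h$. Using $h!\le e\sqrt h\,(h/e)^h$, the fraction is therefore at least
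\[
e^{-h/e}\frac{(h/e)^h}{h!}\ge\frac{e^{-h/e}}{e\sqrt h}=:\pi.
\]

Let $U_j$ be the total length of the active $j$-periods, so that $U=U_k>0$. Let $i=\lfloor j/h\rfloor$. Different groups constrain different offsets, so rounds make up at least a $\pi^{h-i}$ fraction of each active $ih$-period. Hence
\begin{equation}\label{eq:Uj}
U_j\le U_{ih}\le\pi^{-(h-i)}U\le e^{(k-j+h)/e}\,(e\sqrt h)^h\,U.
\end{equation}

\medskip\noindent\textbf{The arrival sequence.}
Each active $j$-period $I$ with $j<k$ does the following in the first step of each of its active children. Let $r\le T_j$ be the number of steps left in $I$, including the current one. As long as the free space is at least $cr$, it sends $r$ packets to the lowest-numbered empty port. We say that $I$ \emph{opens} this queue. If several periods act in the same step, ancestors act before their descendants. We show below that an empty port always exists.

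DT accepts all $r$ packets: before each of them, the queue is shorter than $r$ and the free space exceeds $cr-r=r/\alpha$. The queue receives nothing further and becomes empty exactly when $I$ ends. When $I$ stops sending, the free space is less than $cT_j$.

Consider an active $j$-period $I$ in its first step, just after its proper ancestors have acted. At this moment the only nonempty queues are those opened by these ancestors. Let $n(I)$ be their number. The free space is at most
\begin{equation}\label{eq:startfree}
cR_{j-1}T_j.
\end{equation}
For $j\ge1$ this follows from the previous paragraph, and for $j=0$ it is the inequality $B\le cT_0$. The proper ancestors send nothing more during $I$, and each of their $n(I)$ queues transmits one packet in every step of $I$.

\medskip\noindent\textbf{The number of queues.}
Let $I'$ be an active child of $I$ with offset $\theta$. When $I'$ begins, at most $cR_{j-1}T_j+n(I)\theta T_j$ units of memory are not occupied by the queues of the proper ancestors of $I$. Every queue opened by $I$ has length $(1-\theta)T_j$ at that time. Therefore
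\[
n(I')\le n(I)+\frac{cR_{j-1}+n(I)\theta}{1-\theta}=\frac{n(I)+cR_{j-1}}{1-\theta}.
\]
The $0$-period has $n(I)=0$. Unroll this recursion, and use \eqref{eq:stretch} and $R_{a-1}\le2e^{a/e}$. For every active $j$-period $I$ we get
\begin{equation}\label{eq:count}
n(I)\le\sum_{a=0}^{j-1}cR_{a-1}\prod_{i=a}^{j-1}\frac1{1-\theta_i}\le2ck\,e^{(j+2h)/e}.
\end{equation}
So the construction never needs more than $2ck\,e^{(k+2h)/e}=c\,e^{k/e+o(k)}$ ports. For large $x$ this is at most $y\le N$.

\medskip\noindent\textbf{Throughput and free space.}
All queues opened by an active $j$-period are counted in $n(I')$ for its last active child $I'$, and each receives at most $T_j$ packets. By \eqref{eq:count} and \eqref{eq:Uj},
\[
\DT(\sigma)\le\sum_{j=0}^{k-1}2ck\,e^{(j+1+2h)/e}\,U_j
\le2ck^2\,e^{(k+3h+1)/e}(e\sqrt h)^h\,U
=c\,e^{k/e+o(k)}\,U.
\]
This is at most $yU$ for large $x$, which completes the proof of (i).

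Finally, packets arrive during a round only in its first step. By \eqref{eq:startfree}, the free space they leave is at most $cR_{k-1}\ell\le2c\,e^{k/e}\ell$, which is at most $y\ell$ for large $x$. This proves (ii).
\end{proof}

\end{document}
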